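\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{addendum}[thm]{Addendum}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\times}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tb}{tb}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Exotic nonorientable 4-manifolds from perfect chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baykur's theorem that closed nonorientable
aspherical $4$--manifolds can carry arbitrarily many smooth structures,
all diffeomorphic after stabilization. We apply the reflection trick
to chambers with perfect fundamental group. This removes flag-no-square
triangulations, hyperbolic groups and the characteristic subgroup lemma
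from the argument. In our examples one copy of $S^2\x S^2$ is enough
to stabilize.
\end{abstract}

\maketitle

\section{Introduction}

Exotic pairs of closed nonorientable $4$--manifolds originate in the work
of Cappell--Shaneson~\cite{CS}, Fintushel--Stern~\cite{FS} and
Kreck~\cite{Kreck}. Larger families were found only recently, by
Baykur~\cite{Baykur}. He combined the exotic Stein surfaces of
Akbulut--Yasui~\cite{AY} with the method by which
Davis--Hayden--Huang--Ruberman--Sunukjian~\cite{DHHRS} obtained exotic
aspherical pairs from Davis's reflection group trick~\cite{Davis}.
The purpose of this note is to give a simpler proof of his result.

\begin{thm}\label{thm:main}
For each $N\ge1$ there are closed nonorientable aspherical smooth
$4$--manifolds $Y_1,\ldots,Y_N$ which are pairwise homeomorphic and
pairwise nondiffeomorphic. The products $Y_i\x\R$ are all diffeomorphic,
and so are the connected sums $Y_i\#(S^2\x S^2)$.
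\end{thm}

This is~\cite[Theorem~1]{Baykur}, with one copy of $S^2\x S^2$ in place
of sufficiently many.

The reflection trick assembles copies of a compact \emph{chamber} $Q_i$
into an open manifold $D_i$ on which a Coxeter group $W$ acts, and
$Y_i$ is the quotient by a subgroup of $W$. The genera of surfaces can be
controlled in $D_i$, so the problem is to pass from a diffeomorphism
$Y_i\to Y_j$ to these covers. In~\cite{DHHRS,Baykur} the chambers have
fundamental group $\Z^2$, and the passage takes three steps. One
chooses a flag-no-square triangulation of $\partial Q_i$, using a theorem of
Przytycki--\'Swi\k{a}tkowski~\cite{PS}. Moussong's theorem then makes $W$
word hyperbolic. Finally, a study of the $\Z^2$ subgroups of $\pi_1(Y_i)$ shows that
$\pi_1(D_i)$ is characteristic~\cite[Lemma~5.3]{DHHRS}.

We avoid all three steps by arranging that $H_1(Q_i)=0$. It is enough to lift the
image of a single chamber, and that image lifts because $W$
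has no nontrivial perfect subgroup. Any barycentric subdivision will
then serve as the triangulation. We also build the chambers
directly from the Akbulut cork, by a reduced form of the construction
in~\cite{AY} which needs only one genus estimate. The comparison of genera in
$D_i$ and $Q_i$ is taken from~\cite{DHHRS}, and the idea of passing to
nonorientable quotients from~\cite{Baykur}.
Section~\ref{sec:construction} contains the proof, and
Section~\ref{sec:remarks} some further comparisons.

\subsection*{Conventions and preliminary definitions}
Manifolds and embeddings are smooth, and homology is integral.
A \emph{$2$-handlebody} is a compact connected oriented $4$--manifold built
from handles of index at most $2$. Surfaces are closed, connected and
oriented. As in~\cite{Baykur}, $\mu(X)$ is the least genus of an embedded
surface in $\Int X$ with nonzero homology class. It does not depend on the
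orientation of $X$, and an embedding $X\hookrightarrow X'$ which is injective on
$H_2$ gives $\mu(X)\ge\mu(X')$.

We recall some Legendrian handle calculus; see~\cite[Section~3]{AY}.
Adding a zig-zag to a Legendrian knot lowers $\tb$ by one and changes the
rotation number by $\pm1$, with either sign available. Connected sums
satisfy $\tb(K\#K')=\tb(K)+\tb(K')+1$~\cite{EH}. A $2$-handlebody whose
$2$-handles are attached along a Legendrian link with framings $\tb-1$ is
Stein, and $c_1$ is represented by the cocycle assigning to each
$2$-handle its rotation number~\cite{Eliashberg,Gompf98}. An embedded surface of
genus $g\ge0$ representing a class $u\ne0$ in such a manifold satisfies the
adjunction inequality~\cite{AM,LM}
\[
2g-2\ge u^2+|\langle c_1,u\rangle|.
\]

The \emph{Akbulut cork} $C$~\cite{Akbulut}, denoted $W_1$ in~\cite{AY}, is a
contractible $2$-handlebody whose diagram consists of a dotted circle and a
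$0$-framed unknot with linking number one. A rotation of $S^3$ exchanges these two
circles and induces an involution $\tau$ of $\partial C$. To \emph{twist} a
copy of $C$ in a $4$--manifold is to cut it out and reglue it by $\tau$.
This preserves the homeomorphism type, since $\tau$ extends to a
homeomorphism of $C$~\cite{Freedman}. Let $\alpha\subset\partial C$ be a
meridian of the dotted circle, so that $\beta=\tau(\alpha)$ is a meridian
of the other circle. Knots in homology spheres carry their Seifert
framings. We use three standard facts.
\begin{enumerate}
\item[(C1)] The knot $\beta$ bounds a disk in $C$, namely the cocore of the
$2$-handle.
\item[(C2)] $C$ has a Stein handle diagram in which $\alpha$ is Legendrian
with $\tb(\alpha)=0$. It is a strand running once over the $1$-handle, with no
cusps or crossings; see~\cite{AM} and~\cite[Section~4]{AY}.
\item[(C3)] Both $C\cup_{\id}-C$ and $C\cup_\tau-C$ are diffeomorphic to
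$S^4$. Indeed, the $2$-handle of $-C$ is attached to $C$ along $\beta$ or
$\alpha$ with framing $0$. Either way the result is
$S^2\x D^2$~\cite[Lemma~4.4]{AY}, and the remaining $S^1\x D^3$ closes it up
to $S^4$.
\end{enumerate}

\section{The construction}\label{sec:construction}

The first step is to produce chambers with perfect fundamental group.

\begin{lem}\label{lem:chambers}
For each $N\ge1$ there are $2$-handlebodies $Q_1,\ldots,Q_N$ such that:
\begin{enumerate}
\item any two differ by twisting disjoint copies of $C$ in the interior;
\item $Q_i$ is aspherical, embeds in $D^4$, and has $H_1(Q_i)=0$ and
$H_2(Q_i)\cong\Z$;
\item $\mu(Q_1)<\cdots<\mu(Q_N)$.
\end{enumerate}
\end{lem}

\begin{proof}
We first find a single $2$-handlebody $X$ satisfying (2). The $2$-complex of
Higman's presentation
\[
\langle x_1,x_2,x_3,x_4\mid x_{k+1}x_kx_{k+1}^{-1}=x_k^2,\ \ k\in\Z_4\rangle
\]
is acyclic and aspherical, and $x_1$ has infinite order~\cite{Higman,DV}.
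Glue two copies of it along the circle $x_1$, in the manner of~\cite{KT}.
The result is aspherical, because the circle is $\pi_1$-injective on both
sides~\cite[Theorem~1B.11]{Hatcher}. By Mayer--Vietoris it has $H_1=0$ and
$H_2\cong\Z$.

Thicken this complex to a $2$-handlebody $X$, with a dotted circle for each
generator and a $0$-framed knot $K_j$ for each relator. Crossing changes
among the $K_j$ do not affect the homotopy type, so we may assume that the
$K_j$ by themselves form an unlink in $S^3$; cf.~\cite{Lickorish}. Erasing the
dotted circles then embeds $X$ in a boundary sum of copies of $S^2\x D^2$,
and hence in $D^4$.

Next we recall how to modify a $2$-handle; what follows is the simplest case of
the $W^\pm$-modifications of~\cite[Section~4]{AY}. Let $Z=U\cup h$ be a
$2$-handlebody, where $h$ is a $2$-handle attached along a framed knot
$K\subset\partial U$. Given a compact contractible $4$--manifold $A$ and a knot
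$\kappa\subset\partial A$, let $Z(A,\kappa)$ be $U\natural A$ with a $2$-handle
attached along the framed knot $K\#\kappa$. Collapsing $A$ shows that
$Z(A,\kappa)$ is homotopy equivalent to $Z$, and $Z(D^4,O)=Z$ for the unknot
$O$. The \emph{$\alpha$-modification} $Z(C,\alpha)$ and the
\emph{$\beta$-modification} $Z(C,\beta)$ are again $2$-handlebodies, and they
differ by twisting a slightly shrunken copy of $C$. We claim that there are
embeddings
\begin{equation}\label{eq:embeddings}
Z(C,\alpha)\hookrightarrow Z,\qquad
Z(C,\beta)\hookrightarrow Z,\qquad
Z\hookrightarrow Z(C,\beta)
\tag{$*$}
\end{equation}
which induce isomorphisms on homology.

Suppose that $A\subset\Int A'$ are both contractible and that an annulus in
$A'\setminus\Int A$ joins $\kappa$ to a knot $\kappa'\subset\partial A'$. The
annulus lies in a homology cobordism, so it matches the Seifert framings. Take
the boundary sum with the annulus $K\x I$ in a collar of $\partial U$. This gives an inclusion
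$U\natural A\subset\Int(U\natural A')$, which is a homotopy equivalence, and a
framed annulus from $K\#\kappa$ to $K\#\kappa'$. Lengthening the $2$-handle
along this annulus embeds $Z(A,\kappa)$ in $Z(A',\kappa')$, isomorphically on
homology. A small ball centered on the disk in (C1) puts
$(D^4,O)$ inside $(C,\beta)$ in this way. By (C1) and (C3), each of $\alpha$
and $\beta$ bounds a disk in the exterior of a suitable copy of $C$ in $S^4$. Deleting
from $S^4$ a small ball centered on that disk puts $(C,\alpha)$, respectively
$(C,\beta)$, inside $(D^4,O)$. This proves the claim.

Now let $X_{a,b}$ be obtained from $X$ by applying $a$ $\alpha$-modifications and
then $b$ $\beta$-modifications to each of the handles $K_j$.
By~\eqref{eq:embeddings}, $X_{a,b}$ embeds in $X$, so it satisfies (2).
Also by~\eqref{eq:embeddings}, each of $X_{a,b}$ and $X_{a,0}$ embeds in the
other, isomorphically on homology. Therefore
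\[
\mu(X_{a,b})=\mu(X_{a,0}).
\]

These numbers tend to infinity with $a$. To see this, make the $K_j$
Legendrian, and add zig-zags until they all have the same value $t$ of
$\tb$. By (C2), the $0$-framed attaching circles
$K_j\#\alpha\#\cdots\#\alpha$ of $X_{a,0}$ have $\tb=t+a$. If
$m=t+a-1\ge0$, then adding $m$ zig-zags of any signs to each of them makes
$X_{a,0}$ Stein. Let a surface of genus $g$ represent $u\ne0$ in
$H_2(X_{a,0})$. The cycle $u$ has nonzero coefficient on one of these
handles, since the manifold to which they are attached has $H_2=0$. Switching the $m$
zig-zags on that handle from all positive to all negative changes
$\langle c_1,u\rangle$ by at least $2m$. So
$|\langle c_1,u\rangle|\ge m$ for one of the two Stein structures. As
$X_{a,0}$ embeds in $D^4$, we have $u^2=0$, and adjunction gives
$2g-2\ge t+a-1$.

We can therefore choose $a_1<\cdots<a_N$ with $\mu(X_{a_i,0})$ strictly
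increasing. The manifolds $Q_i=X_{a_i,\,a_N-a_i}$ satisfy (2) and (3). They
satisfy (1) because a twist exchanges an $\alpha$-modification with a
$\beta$-modification.
\end{proof}

We turn to the reflection trick. By (1), the $Q_i$ have a common boundary
collar. Let $\mathcal T$ be the barycentric subdivision of any smooth
triangulation of their boundary. It is a flag complex. Let $V$ be its vertex
set, and let $W$ be the right-angled Coxeter group generated by involutions
$s_v$, $v\in V$, where $s_v$ and $s_w$ commute when $v$ and $w$ are adjacent.
For $x\in Q_i$, let $W_x$ be generated by those $s_v$ for which $x$ lies in
the closed $3$--cell dual to $v$. These vertices $v$, if there are any, span a simplex of $\mathcal T$.
Define
\[
D_i=(W\x Q_i)/\!\sim\,,\qquad (w,x)\sim(ww',x)\quad\text{for }w'\in W_x.
\]
We need two results of Davis~\cite[Section~17 and Remark~10.6]{Davis}, which are
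reviewed in~\cite[Section~3.2]{DHHRS}.
\begin{enumerate}
\item[(R1)] $D_i$ is a connected orientable smooth $4$--manifold. The left
action of $W$ is smooth and proper, each $s_v$ reverses orientation, and the
point stabilizers are the conjugates of the groups $W_x$.
\item[(R2)] Every compact subset of $D_i$ lies in an open set diffeomorphic
to the interior of a boundary sum of finitely many copies of $\pm Q_i$.
\end{enumerate}
The identification in (R2) is stated piecewise linearly
in~\cite[Lemma~3.2]{DHHRS}. This is enough, since PL homeomorphic smooth
$4$--manifolds are diffeomorphic; see also~\cite[Proposition~2.2]{KLMM}.
We make the same smoothing choices on the common collar for every $i$.

\begin{lem}\label{lem:quotients}
There is a subgroup $H\subset W$ of index $16$ which acts freely on each
$D_i$, and whose quotients $Y_i=D_i/H$ are closed, nonorientable and
aspherical.
\end{lem}

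\begin{proof}
We use a coloring, as for nonorientable small covers~\cite{DJ,NN}.
Each $v\in V$ is the barycenter of a simplex of some dimension
$d(v)\in\{0,1,2,3\}$, and adjacent vertices have different values of $d$.
Fix $v_0$ with $d(v_0)=0$ and a basis $e_0,\ldots,e_3$ of $\Z_2^4$. Let $H$ be
the kernel of
\[
\lambda\colon W\to\Z_2^4,\qquad
\lambda(s_{v_0})=e_0+e_1,\qquad \lambda(s_v)=e_{d(v)}\ \text{ for }v\ne v_0.
\]
The vertices of any simplex receive linearly independent vectors. So
$\lambda$ is injective on every stabilizer, $H$ acts freely, and $Y_i$ is a
closed manifold made of $16$ chambers. If $v\ne v_0$ has $d(v)=0$ and $w$ has
$d(w)=1$, then $s_{v_0}s_vs_w$ lies in $H$ and reverses orientation. Thus
$Y_i$ is nonorientable. By (R2), every map of a sphere into $D_i$ factors
through a space homotopy equivalent to a wedge of copies of $Q_i$. Such a
wedge is aspherical, and hence so are $D_i$ and $Y_i$.
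\end{proof}

The next lemma takes the place of the characteristic subgroup lemma. Its
proof is the standard one that $W$ is residually a $2$-group.

\begin{lem}\label{lem:lift}
If $P$ is a connected manifold with $H_1(P)=0$, then every map $P\to Y_j$
lifts to $D_j$.
\end{lem}

\begin{proof}
The image of $\pi_1(P)$ in the deck group $H$ is perfect, so it suffices to
show that every perfect subgroup of $W$ is trivial. The Tits representation of
$W$, on the free abelian group with basis $\{b_v\}_{v\in V}$, is
faithful~\cite[Section~5.4]{Humphreys}. In it, $s_v$ sends $b_v$ to $-b_v$,
fixes $b_w$ for $w$ adjacent to $v$, and sends every other $b_w$ to
$b_w+2b_v$. Hence $W\subset\Gamma_1$, where $\Gamma_k$ is the group of
invertible integer matrices congruent to the identity modulo $2^k$. For $k\ge1$ the quotient
$\Gamma_k/\Gamma_{k+1}$ is abelian, so a perfect subgroup of $\Gamma_k$ lies
in $\Gamma_{k+1}$. A perfect subgroup of $W$ therefore lies in
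$\bigcap_k\Gamma_k=\{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any two of the manifolds $Y_i$ of Lemma~\ref{lem:quotients} differ by
twisting finitely many disjoint copies of $C$, lying in the $16$ chambers.
In particular, they are homeomorphic.

Suppose that $f\colon Y_i\to Y_j$ is a diffeomorphism with $i<j$. Choose a
homologically nonzero surface $\Sigma\subset\Int Q_i$ of genus $\mu(Q_i)$,
and regard $Q_i$ as a chamber of $Y_i$. The projection $Y_i\to D_i/W=Q_i$ is a
retraction, so $\Sigma$ is homologically nonzero in $Y_i$. By
Lemma~\ref{lem:lift}, the restriction of $f$ to $Q_i$ lifts to $D_j$. The
image $\Sigma'\subset D_j$ of $\Sigma$ projects diffeomorphically onto
$f(\Sigma)$, so it is embedded and homologically nonzero.

We now argue as in~\cite[proof of Theorem~4.1]{DHHRS}. By (R2), $\Sigma'$
lies in a boundary sum of copies of $\pm Q_j$, and its class has a nonzero
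component in some summand. Both $Q_j$ and $-Q_j$ embed in $D^4$, so we can
enlarge all the other summands to balls. This embeds the boundary sum in
\[
\pm Q_j\natural D^4\natural\cdots\natural D^4=\pm Q_j
\]
and induces on $H_2$ the projection onto the chosen summand. Thus $Q_j$
contains a homologically nonzero surface of genus $\mu(Q_i)<\mu(Q_j)$, a
contradiction.

For the stabilizations, we may perform the twists one at a time. It suffices
to recall why a single twist of $C$ in a connected $4$--manifold $Y$ changes
neither $Y\x\R$ nor $Y\#(S^2\x S^2)$. Both arguments are classical.

By (C3), $D^5$ is a relative $h$-cobordism between two copies of $C$, whose
side is the mapping cylinder of $\tau$. Its product with $S^1$ is a
$6$--dimensional relative $h$-cobordism with fundamental group $\Z$. Since
$\mathrm{Wh}(\Z)=0$, the $s$-cobordism theorem extends the product structure
on the side to the whole cobordism. Hence $\tau\x\id$ extends to a
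diffeomorphism of $C\x S^1$. A suitable lift extends $\tau\x\id$ over
$C\x\R$, so the twist does not change $Y\x\R$.

Finally, replacing the dot in the diagram of $C$ by a $0$ is a surgery on an
interior circle. Since $C$ is simply connected and the resulting
intersection form is even, the result is $C\#(S^2\x S^2)$, relative to the
boundary. The rotation that defines $\tau$ is a symmetry of the new diagram,
so $\tau$ extends to a diffeomorphism of $C\#(S^2\x S^2)$. We may form
$Y\#(S^2\x S^2)$ at a point of $C$, so the twist does not change this manifold either.
\end{proof}

\section{Final remarks}\label{sec:remarks}

The orientable companion of the theorem in~\cite{Baykur} follows in the same
way.

\begin{addendum}
The orientation double covers of $Y_1,\ldots,Y_N$ are closed aspherical
$4$--manifolds of signature zero, pairwise homeomorphic and pairwise
nondiffeomorphic.
\end{addendum}

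\begin{proof}
In comparing the $Y_i$ we used only that $H$ has finite index and acts
freely, so we may replace it by its orientation preserving subgroup. The
signature vanishes because the deck involution reverses orientation.
\end{proof}

\begin{rmk}[The other ingredients]
In~\cite{Baykur}, the chambers come from~\cite[Theorem~5.16]{AY}, and they are
distinguished using the two-sided estimates supplied
by~\cite[Lemmas~5.13 and~5.14]{AY}. Lemma~\ref{lem:chambers} uses none of these
results. It needs no upper bound on genera and no Stein structure on the
$Q_i$ themselves, because $\beta$-modifications leave $\mu$ unchanged. The
principle that mutual embeddings preserve genera is developed in general by
Yasui~\cite{Yasui}. Working with one explicit cork also replaces the appeals
in~\cite{Baykur} to the Casson--Sullivan invariant~\cite{HJ} and to Gompf's stable
diffeomorphism theorem~\cite{Gompf84}.
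\end{rmk}

\begin{rmk}[Limitations]
Our manifolds are built from different chambers than those of~\cite{Baykur}, and
the argument does not apply to chambers homotopy equivalent to $T^2$. The
groups $\pi_1(Y_i)$ contain Higman's group, so they are not residually finite. Our
chambers also grow with $N$. We therefore do not address Baykur's question of
whether a single closed nonorientable $4$--manifold can have infinitely many
smooth structures; see~\cite{Torres} for some candidates.
\end{rmk}

\end{document}
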